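\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}

\def\G{{\mathcal G}}
\def\pr{{\mathbb P}}
\def\bfn{{\bf n}}
\def\eps{\varepsilon}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\Po}{Po}
\DeclareMathOperator{\Bin}{Bin}

\title{A short proof of the Hamiltonicity threshold\\ in the stochastic block model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Divide $n$ vertices into $k$ blocks of linear size, and join two vertices with probability $p$ if they share a block and with probability $q$ otherwise. Anastos, Frieze and Gao gave a formula for the limiting probability that this graph is Hamiltonian in the critical window. We give a short, self-contained proof in which one rotation lemma serves for all $p$ and $q$. We also show that the formula fails in one boundary regime, and we find the correct value there.
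\end{abstract}

\section{Introduction}

Koml\'os and Szemer\'edi \cite{KS} proved that $G_{n,p}$ is Hamiltonian with asymptotically the same probability as it has minimum degree at least two. Frieze \cite{Fbip} did the same for random bipartite graphs. The bibliography \cite{Fbib} lists many later results of this kind.

Our subject is the \emph{stochastic block model} $\G(\bfn,p,q)$. Here $k\ge1$ is fixed, $\bfn=(n_1,\dots,n_k)$, and the vertex set $V$ is the disjoint union of \emph{blocks} $V_1,\dots,V_k$, with $|V_i|=n_i$ and $|V|=n$. Each pair inside a block is an edge with probability $p$, and each other pair with probability $q$, all independently.

The Hamiltonicity of this model was analysed by Anastos, Frieze and Gao \cite{AFG}; we refer throughout to their arXiv version. They treat three ranges of $(p,q)$ by three rotation--extension arguments. One range needs an extra round of exposure to steer the ends of a longest path into different blocks, and another needs an induction on $k$. Johansson \cite{Jw} handles general matrices of edge probabilities under an eigenvalue condition, which for $k\ge2$ blocks forces $p\sim q$. Hitting time results for bipartite host graphs \cite{BK,W} control the ends of paths by means of almost $2$-factors.

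We do not use longest paths. We start with a Hamilton cycle most of whose edges are missing from the random graph, and replace the missing edges one at a time. The missing edges are taken from a disjoint union of cliques or from a complete bipartite graph. In either graph a rotation keeps the two ends of the path adjacent, so the ends never need steering. There is no extension step, no connectivity argument and no induction. The values of $p$ and $q$ matter only in a count showing that the initial cycle exists.

Several ingredients are borrowed. Rotations are due to P\'osa \cite{Posa}. Removing artificial edges from a Hamilton cycle is the idea behind the usual proof of Ore's theorem \cite{Ore}. It was used for random graphs by Anastos and Frieze \cite[Lemma 2.1]{AF}, and together with prescribed edges by Anastos \cite{An}. Covering low-degree vertices by paths of length two, and fixing parities with edges between blocks, both appear in the third case of \cite{AFG}. Sprinkling away from the low-degree vertices is standard; see for example \cite{Jw}. What we add is the restriction on the artificial edges, and the resulting reduction of every case to counting.

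\section{The main results}

Order the blocks so that $n_1\ge\dots\ge n_k$, and write
\[
L=\log n,\qquad \phi_i=pn_i+q(n-n_i),\qquad c_i=\phi_i-\log n_i-\log L .
\]
The hypotheses are those of \cite{AFG}:
\begin{align*}
\text{(A1)}&\quad \min\nolimits_i c_i=O(1);\\
\text{(A2)}&\quad qn^2\to\infty;\\
\text{(A3)}&\quad n_1\le n/2 \text{ if } p=O(1/n);\\
\text{(A4)}&\quad n_k\ge\alpha n \text{ for some constant }\alpha>0.
\end{align*}
Condition (A3) is understood to hold along every subsequence. We write $G$ for $\G(\bfn,p,q)$, and a.a.s.\ for ``with probability tending to $1$''.

\begin{thm}\label{thm:main}
Assume (A1)--(A4). If $k\le2$, or if $|n-2n_1|+pn^2\to\infty$, then
\begin{equation}\label{eq:main}
\pr(G\text{ is Hamiltonian})=\exp\Big(-\sum_{i=1}^k e^{-c_i}\Big)+o(1).
\end{equation}
\end{thm}

Theorem 1 of \cite{AFG} asserts \eqref{eq:main} under (A1)--(A4) alone. In the regime that we have left out, that assertion is false, and the following holds instead.

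\begin{thm}\label{thm:boundary}
Assume (A1)--(A4), and suppose that $k\ge3$ and that $n-2n_1$ and $pn^2$ are bounded. Put $\lambda=e^{-c_1}$ and $\mu=pn^2/8$. Then
\[
\pr(G\text{ is Hamiltonian})=e^{-\lambda}\,\pr\big(\Po(\lambda)\le n-2n_1+\Po(\mu)\big)+o(1),
\]
where the two Poisson variables are independent.
\end{thm}

In this regime the right side of \eqref{eq:main} is $e^{-\lambda}+o(1)$, which is too large. For example, take $\bfn=(n/2,n/4,n/4)$, $p=0$ and $c_1=c$. A Hamilton cycle must alternate between $V_1$ and $V_2\cup V_3$, so the edges between $V_2$ and $V_3$ raise degrees but cannot be used. The limit is the bipartite one, $\exp(-2e^{-c})$, whereas \eqref{eq:main} gives $\exp(-e^{-c})$. Johansson \cite{Jd} had already observed that minimum degree two need not suffice in random subgraphs of a host graph of minimum degree exactly $n/2$.

Every sequence satisfying (A1)--(A4) has a subsequence covered by one of the two theorems. So together they prove \eqref{eq:main} wherever it is true and correct it elsewhere. The zero--one law of \cite{AFG} is unaffected.

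\begin{cor}
Assume (A2)--(A4). Then $G$ is a.a.s.\ Hamiltonian if $\min_i c_i\to\infty$, and a.a.s.\ not Hamiltonian if $\min_ic_i\to-\infty$.
\end{cor}
\begin{proof}
Fix $c$. In the first case replace $p,q$ by $\min\{p,x\},\min\{q,x\}$, with $x$ chosen so that $\min_ic_i=c$. Then $x\ge L/n$, so (A2) and (A3) persist. Apply the theorems and monotonicity, and let $c\to\infty$. In the second case use maxima and let $c\to-\infty$.
\end{proof}

If $k=1$ we set $q=p$. Then (A1) and (A4) give, for large $n$,
\begin{equation}\label{eq:r}
L/n\le r:=\max\{p,q\}=O(L/n).
\end{equation}
By passing to subsequences, we may assume that each $e^{-c_i}$ converges, that each of $np$, $pn^2$ and $|n-2n_1|$ is bounded or tends to infinity, and that each case distinction below has the same outcome for all $n$. We use the method of moments for Poisson limits, and the following Chernoff bounds for a binomial variable $\xi$ of mean $\nu$ (see \cite{JLR}):
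\begin{equation}\label{eq:chernoff}
\pr(\xi\le\nu/2)\le e^{-\nu/8},\qquad \pr(\xi\ge x)\le(e\nu/x)^x\quad(x>0).
\end{equation}

\section{Small degrees}

\begin{lemma}\label{lem:deg}
Assume (A4), $p,q=O(L/n)$ and $\min_ic_i\ge-O(1)$.
\begin{enumerate}
\item[(a)] If $j$ and $|S|$ are bounded and $v\in S$, then $v$ has at most $j$ neighbours outside $S$ with probability at most $n^{-1+o(1)}$.
\item[(b)] A.a.s.\ there is no isolated vertex. The numbers of vertices of degree one in $V_1,\dots,V_k$ are asymptotically independent Poisson variables with means $e^{-c_1},\dots,e^{-c_k}$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $v\in S\cap V_i$, the number of neighbours of $v$ outside $S$ is a sum of independent indicators. Each has mean $O(L/n)$, and the total mean is $\phi_i+o(1)=\Theta(L)$. So this number equals $j$ with probability $(1+o(1))\pi_{i,j}$, where
\[
\pi_{i,j}=e^{-\phi_i}\frac{\phi_i^j}{j!}=\frac{e^{-c_i}}{n_iL}\cdot\frac{\phi_i^j}{j!}.
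\]
This gives (a). It also gives $n_i\pi_{i,0}=o(1)$, and $n_i\pi_{i,1}=e^{-c_i}+o(1)$ because $\phi_i/L=1+c_i/L+o(1)$.

Given $G[S]$, the events that the vertices of $S$ have degree one are independent. For $v\in V_i$ the conditional probability is at most $(1+o(1))\pi_{i,1}$, with equality when $G[S]$ has no edges, which holds a.a.s. Hence the joint factorial moments converge to those of the Poisson variables in (b).
\end{proof}

In particular, $\pr(\delta(G)\ge2)$ equals the right side of \eqref{eq:main}. For Theorem~\ref{thm:main} it remains to show that a.a.s.\ $\delta(G)\ge2$ implies that $G$ is Hamiltonian.

\section{Rotations and expansion}

This section is deterministic. A \emph{template} is a graph $\Gamma$ on $V$ that is a disjoint union of cliques or a complete bipartite graph. We need only one property of templates:
\begin{equation}\label{eq:closed}
\text{the ends of every three-edge path in $\Gamma$ are adjacent in $\Gamma$.}
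\end{equation}
Let $F$ be a linear forest, that is, a union of vertex-disjoint paths, and let $V(F)$ be the set of vertices on its edges. A \emph{frame} for $F$ is a cycle through all of $V$ that contains $F$ and has all its other edges in $\Gamma$. Suppose that $F$ has a frame. For $H\subseteq\Gamma$, let $\cost(H)$ be the least number of edges outside $F\cup H$ on a frame. Thus $\cost(H)\le n$, and $\cost(H)=0$ implies that $F\cup H$ is Hamiltonian. A \emph{booster} is an edge $e\in\Gamma$, with both ends of degree at most one in $F$, such that $\cost(H+e)<\cost(H)$.

\begin{lemma}\label{lem:boost}
Let $G_1\subseteq H\subseteq\Gamma$ and $d,\eta>0$. Suppose that
\begin{enumerate}
\item[(E1)] every vertex of degree at most one in $F$ has at least $d/2$ neighbours in $G_1$ that lie outside $V(F)$;
\item[(E2)] every nonempty set $T$ with $|T|\le3\eta n$ spans fewer than $d|T|/12$ edges of $G_1$.
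\end{enumerate}
If $\cost(H)>0$, then there are at least $\eta^2n^2/2$ boosters.
\end{lemma}
\begin{proof}
Call a path through all of $V$ \emph{cheap} if it contains $F$, has fewer than $\cost(H)$ edges outside $F\cup H$, and becomes a frame when its ends are joined. We obtain a cheap path by deleting an edge outside $F\cup H$ from an optimal frame. The two ends of any cheap path form a booster, and in particular they are not adjacent in $H$.

Let $y\dots zz'\dots x$ be a cheap path with $xz\in G_1$, $z\notin V(F)$ and $z'\ne x$. Then $z\neq y$. A \emph{rotation} adds $xz$ and deletes $zz'$, giving a path from $y$ to $z'$. Since $zz'\notin F$, the path $yxzz'$ lies in $\Gamma$, and so $yz'\in\Gamma$ by \eqref{eq:closed}. Hence the new path is cheap.

Fix a cheap path $P$ with an end $y$. Let $S$ be the set of other ends of the paths obtained from $P$ by zero or more rotations with $y$ fixed. Let $T$ consist of $S$ and the neighbours of $S$ along $P$, so that $|T|\le3|S|$. We claim that if $x\in S$, $xz\in G_1$ and $z\notin V(F)$, then $z\in T$.

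Suppose not. Then $z$ is an interior vertex of $P$, and neither edge of $P$ at $z$ meets $S$. Every edge deleted by a rotation meets $S$, so both these edges survive in the path ending at $x$. The successor $z'$ of $z$ on that path is therefore a neighbour of $z$ along $P$. But either $z'=x$ or one more rotation makes $z'$ an end. So $z'\in S$ and $z\in T$, a contradiction.

By the claim and (E1), $T$ spans at least $d|S|/4\ge d|T|/12$ edges of $G_1$. So (E2) gives $|T|>3\eta n$, and $|S|>\eta n$. For each $x\in S$, take a cheap path ending at $x$ and repeat the argument with $x$ fixed. This gives more than $\eta^2n^2$ ordered pairs of ends of cheap paths.
\end{proof}

\section{Overview of the proof of Theorem~\ref{thm:main}}

We find a linear forest $F=F_0\cup F_1$ in $G$ and then apply Lemma~\ref{lem:boost} repeatedly. The forest $F_0$ covers the vertices that might violate (E1). The forest $F_1$ ensures that a frame exists. This section contains everything except the choice of $F_1$.

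\subsection{The template}

If $p\ge q$, let $\Gamma$ be the union of the cliques on $V_1,\dots,V_k$.

If $p<q$, divide the blocks into two nonempty groups, with unions $A$ and $B$, so that $D=|B|-|A|\ge0$ is as small as possible. When $D=0$, let $A$ have no more blocks than $B$. Let $\Gamma$ be the complete bipartite graph with \emph{sides} $A$ and $B$.

Either way, each edge of $\Gamma$ lies in $G$ with probability $r$.

We call the parameters \emph{tight} if $p=O(1/n)$, $A$ is a single block and $D\le n/L$. Then $A$ is a largest block, by (A3) if $k=2$ and by (A4) if $k\ge3$. So we may take $A=V_1$, and $D=n-2n_1$. In the tight case $G\cap\Gamma$ is a copy of $\G((|A|,|B|),0,q)$, and its two parameters $c_i$ both equal
\begin{equation}\label{eq:tight}
c_1+O(np+DL/n)\ge-O(1).
\end{equation}
Put $\Lambda=\Gamma$ in the tight case, and let $\Lambda$ be the complete graph otherwise. Then Lemma~\ref{lem:deg} always applies to $G\cap\Lambda$.

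\subsection{Typical properties}

Set
\[
\eps=\frac{\alpha}{5k},\qquad d=\frac{\eps L}{5},\qquad \gamma=\frac{\eps}{20},\qquad t=\lceil2/\gamma\rceil .
\]
Fix a set $R$ with $\lceil\eps n\rceil$ vertices in each block. Write $G\cap\Gamma=G_1\cup G_2$, where $G_1$ and $G_2$ are independent random subgraphs of $\Gamma$ with edge probability $\rho$, and $(1-\rho)^2=1-r$. By \eqref{eq:r}, $\rho\ge L/(2n)$.

A vertex is \emph{bad} if it has fewer than $d$ neighbours in $R$ in the graph $G_1$, and \emph{good} otherwise. Let $X$ be the set of bad vertices. A vertex is \emph{tiny} if its degree in $G\cap\Lambda$ is less than $3t$; tiny vertices are bad. We expose $G$ in four rounds:
\begin{enumerate}
\item the graph $G_1$, which determines $X$;
\item all edges of $G$ that meet $X$;
\item the edges of $G$ outside $\Gamma$ that join good vertices;
\item the edges of $G_2$ that join good vertices.
\end{enumerate}
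Given the earlier rounds, the pairs in rounds 3 and 4 are independent and have their original probabilities. Distances below are measured in the graph known after round 2. Thus the following properties, as well as the event $\delta(G)\ge2$, are determined by the first two rounds.

\begin{lemma}\label{lem:typical}
There is a constant $\eta>0$ such that a.a.s.\ (E2) holds and
\begin{enumerate}
\item[(T1)] $|X|\le n^{1-\gamma/2}$;
\item[(T2)] every vertex is within distance two of fewer than $t$ bad vertices;
\item[(T3)] no tiny vertex is within distance two of another bad vertex.
\end{enumerate}
\end{lemma}

The edges of $F_1$ will come from the next lemma. Both lemmas are proved in Section~\ref{sec:lemmas}.

\begin{lemma}\label{lem:forest}
Consider a random bipartite graph with $m$ vertices on each side and edge probability $\theta$.
\begin{enumerate}
\item[(a)] If $\theta m^2\to\infty$, then for each fixed $j$ it a.a.s.\ has a matching of size $j$.
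\item[(b)] If $\theta m\to\infty$, then it a.a.s.\ has a linear forest with $(2-o(1))m$ edges.
\end{enumerate}
\end{lemma}

From now on we discard events of probability $o(1)$ as they arise. In particular we assume the conclusions of Lemma~\ref{lem:typical}.

\subsection{Covering the bad vertices}

Suppose that $\delta(G)\ge2$. After round 2 we make each bad vertex $v$ in turn the centre of a path of length two, whose ends are good and not yet used.

If $v$ is tiny, then by (T3) all its neighbours are available. We choose two of them, using as many edges of $\Lambda$ as possible. Otherwise $v$ has at least $3t$ neighbours in $G\cap\Lambda$. An unavailable neighbour is the centre or an end of the path of another bad vertex within distance two of $v$. By (T2) at most $3(t-1)$ neighbours are unavailable, so we can choose two edges of $G\cap\Lambda$.

Let $F_0$ be the union of these paths. By (T2) again, every vertex has at most $3t$ neighbours in $G_1$ that lie in $V(F_0)$. Put $W_i=V_i\setminus(R\cup V(F_0))$. By (T1), $|W_i|\ge n_i-2\eps n$.

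\subsection{From a frame to a Hamilton cycle}

\begin{lemma}\label{lem:finish}
Suppose that after round 3 we have a linear forest $F_1\subseteq G$, vertex-disjoint from $F_0$ and with at most $d/4$ vertices in $R$, such that $F=F_0\cup F_1$ has a frame. Then $G$ is Hamiltonian with conditional probability $1-o(1)$.
\end{lemma}
\begin{proof}
A vertex of degree at most one in $F$ is good. So it has at least $d-3t-d/4\ge d/2$ neighbours in $G_1$ outside $V(F)$, which is (E1). Also, every booster joins two good vertices.

Start with $H=G_1$. While $\cost(H)>0$, test whether some untested booster lies in $G_2$, and add it to $H$ if it does. By Lemma~\ref{lem:boost}, an untested booster exists as long as fewer than $N=\lfloor\eta^2n^2/2\rfloor$ tests have been made. Each test succeeds with probability $\rho$ independently of the past, and each success lowers the cost. So we fail to reach cost zero with probability at most $\pr(\Bin(N,\rho)<n)$. This is $o(1)$, because $N\rho=\Omega(nL)$.
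\end{proof}

It remains to choose $F_1$ in round 3. When counting the paths of $F$, we regard each vertex outside $V(F)$ as a path whose two ends coincide.

\section{Proof of Theorem~\ref{thm:main}: when $p\ge q$}

By (A2) and Lemma~\ref{lem:forest}(a), for all $i<j$ there is a matching of size $2k^2$ between $W_i$ and $W_j$. Greedily take one or two edges from each matching, all disjoint, so that the number of paths of $F$ with one end in $V_i$ and the other in $V_j$ is even and positive. These edges form $F_1$.

Define a multigraph on $\{1,\dots,k\}$ with an edge $ij$, possibly a loop, for each path of $F$ with ends in $V_i$ and $V_j$. It is connected and has even degrees, so it has an Euler tour. Traverse the paths of $F$ in the order and direction given by the tour. Each path ends in the block in which the next begins, so edges of $\Gamma$ join the paths into a frame. Lemma~\ref{lem:finish} completes the proof.\qed

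\section{Proof of Theorem~\ref{thm:main}: when $p<q$}\label{sec:bip}

Write $e_F(U)$ for the number of edges of $F$ inside $U$.

\begin{claim}\label{cl:balance}
$F$ has a frame if and only if $e_F(B)-e_F(A)=D$.
\end{claim}
\begin{proof}
Summing degrees over each side shows that every cycle $C$ through all of $V$ has $e_C(B)-e_C(A)=D$. This gives necessity.

Conversely, the number of path ends in $A$ is $2|A|-2e_F(A)-e_F(A,B)$, and likewise for $B$. The condition makes these numbers equal. So there are as many paths with both ends in $A$ as with both ends in $B$. List these alternately, starting in $A$, and then list the remaining paths, each directed from $A$ to $B$. Edges of $\Gamma$ join this list into a frame.
\end{proof}

Put $a=e_{F_0}(A)$, $b=e_{F_0}(B)$ and $s=D+a-b$. By Claim~\ref{cl:balance} we need $F_1$ to have $s$ edges inside $B$ if $s\ge0$, and $-s$ edges inside $A$ if $s<0$. Since we may delete edges, it is enough to find a linear forest with at least this many. Call a side \emph{rich} if $np\to\infty$ or if it contains at least two blocks.

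\begin{claim}\label{cl:rich}
A.a.s.\ the following holds. If $A$ is rich, then $A\cap\bigcup_iW_i$ spans a linear forest with at least $\eps n$ edges. If $B$ is rich, then $B\cap\bigcup_iW_i$ spans one with at least $D+\eps n$ edges.
\end{claim}
\begin{proof}
If $np\to\infty$, apply Lemma~\ref{lem:forest}(b) to two halves of each $W_i$. A side $U$ then spans a linear forest with at least $|U|-3k\eps n$ edges. This suffices, since $|A|\ge5k\eps n$ and $|B|=|A|+D$.

Otherwise the side contains two blocks $V_i,V_j$, say with $n_i\le n_j$. Lemma~\ref{lem:forest}(b) gives a linear forest between $W_i$ and $W_j$ with at least $2n_i-5\eps n\ge n_i+\eps n$ edges. If the side is $B$ then $n_i\ge D$, since otherwise moving $V_i$ to $A$ would reduce the difference between the sides to $|D-2n_i|<D$.
\end{proof}

If $B$ is not rich, then it is a single block and (A3) gives $D=0$. By our convention $A$ is then a single block too, so $k=2$ and the parameters are tight.

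\subsection{Parameters that are not tight}

Here $B$ is rich, and either $A$ is rich or $D>n/L$. By (T1), $a,b=o(n/L)$. So $-\eps n\le s\le D+\eps n$, and $s<0$ is possible only when $A$ is rich. Claim~\ref{cl:rich} supplies $F_1$.

\subsection{Tight parameters}\label{sec:tight}

Let $Y_A$ and $Y_B$ count the vertices of degree one in $G\cap\Gamma$ that lie in $A$ and in $B$. By Lemma~\ref{lem:deg} and \eqref{eq:tight}, they are bounded in probability and $G\cap\Gamma$ has no isolated vertex. Since $\Lambda=\Gamma$, the path of $F_0$ centred at $v$ uses an edge outside $\Gamma$ only if $v$ is one of these vertices, and then it uses just one. Hence $a\le Y_A$ and $b\le Y_B$.

If $k\ge3$ and $s\ge0$, then $B$ is rich and Claim~\ref{cl:rich} supplies $F_1$. Otherwise either $s<0$, or $k=2$ and $D=0$. In both cases $|s|\le a+b$, which is bounded in probability. If $pn^2\to\infty$, then Lemma~\ref{lem:forest}(a), applied to two halves of a set $W_i$ on the required side, supplies $F_1$.

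Finally let $pn^2=O(1)$. The edges inside blocks are independent of $X$, and the expected number of them that meet $X$ is at most $|X|np=o(1)$. So we may assume that
\begin{equation}\label{eq:none}
\text{no edge inside a block meets $X$.}
\end{equation}
Hence $a=0$. If $k=2$, then also $b=0$, so $s=0$ and we take $F_1$ empty. If $k\ge3$, then $D\to\infty$ by the hypothesis of Theorem~\ref{thm:main}. So a.a.s.\ $s\ge0$, a case already treated.

We have found $F_1$ in every case, and Lemma~\ref{lem:finish} completes the proof.\qed

\section{Proof of Theorem~\ref{thm:boundary}}

Now $p<q$, and (A3) and (A4) show that the best division of the blocks has $A=V_1$. So the parameters are tight, $B$ is rich, $D=n-2n_1$, and \eqref{eq:none} holds. We keep the notation of Section~\ref{sec:tight}.

For $i\ge2$ we have $n_i\le n_1-\alpha n+O(1)$, so $c_i\to\infty$. Thus $c_1=O(1)$, and by Lemma~\ref{lem:deg} a.a.s.\ every vertex of $B$ has degree at least two in $G$.

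Let $Z$ be the number of edges of $G[A]$; it is independent of $G\cap\Gamma$. The error term in \eqref{eq:tight} is now $o(1)$. So $Y_A,Y_B,Z$ are asymptotically independent Poisson variables with means $\lambda,\lambda,\mu$. It suffices to show that a.a.s.
\[
G\text{ is Hamiltonian}\iff Y_A=0\ \text{ and }\ Y_B\le D+Z .
\]

Let $C$ be a Hamilton cycle of $G$. A vertex counted by $Y_A$ would have degree one in $G$ by \eqref{eq:none}, so $Y_A=0$. Each vertex counted by $Y_B$ lies on an edge of $C$ inside $B$, and these vertices are pairwise nonadjacent by (T3). Hence $Y_B\le e_C(B)=D+e_C(A)\le D+Z$.

Conversely, let $Y_A=0$ and $Y_B\le D+Z$. Then $\delta(G)\ge2$, so $F_0$ is defined, and $s=D-b\ge-Z$. If $s\ge0$, then Claim~\ref{cl:rich} supplies $F_1$. If $s<0$, let $F_1$ consist of $-s$ edges of $G[A]$. A.a.s.\ $G[A]$ is a matching with at most $d/8$ edges that avoids $V(F_0)$. This follows from $n^3p^2=o(1)$, $pn^2=O(1)$, \eqref{eq:none} and $|V(F_0)|np=o(1)$. Claim~\ref{cl:balance} and Lemma~\ref{lem:finish} now apply.\qed

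\section{Proof of Lemmas~\ref{lem:typical} and~\ref{lem:forest}}\label{sec:lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:typical}]
Let $Q$ be a set of bounded size and $v\in Q$. The number of neighbours of $v$ in $G_1$ that lie in $R\setminus Q$ is binomial with mean at least $(\eps n-O(1))\rho\ge2d$. By \eqref{eq:chernoff} it is less than $d$ with probability at most $e^{-d/4}=n^{-\gamma}$. Taking $Q=\{v\}$, Markov's inequality gives (T1).

For fixed $j$, the expected number of $j$-vertex trees in $G$ is $O(n^jr^{j-1})=n^{1+o(1)}$. Fix a potential tree, with vertex set $Q$. If $v\in Q$ is bad, then the event of the previous paragraph occurs. If $v\in Q$ is tiny, then it has fewer than $3t$ neighbours outside $Q$ in $G\cap\Lambda$, which has probability at most $n^{-1+o(1)}$ by Lemma~\ref{lem:deg}(a). For distinct $v\in Q$ these events depend on disjoint sets of pairs, none of which lies inside $Q$. They are therefore independent of each other and of the presence of the tree.

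If (T2) fails, some tree in $G$ with at most $2t+1$ vertices contains $t$ bad vertices. This has probability at most $n^{1-t\gamma+o(1)}=o(1)$. If (T3) fails, some path with at most three vertices contains a tiny vertex and a different bad vertex. This has probability at most $n^{1-1-\gamma+o(1)}=o(1)$.

By \eqref{eq:r} and \eqref{eq:chernoff}, there is a constant $K$ such that a given $j$-set spans at least $dj/12$ edges of $G_1$ with probability at most $(Kj/n)^{dj/12}$. Put $\eta=1/(6K)$. Then (E2) fails with probability at most
\[
\sum_{1\le j\le3\eta n}\Big[\frac{en}{j}\Big(\frac{Kj}{n}\Big)^{d/12}\Big]^j\le\sum_{j\ge1}\big(eK\,2^{1-d/12}\big)^j=o(1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:forest}]
(a) Cut each side into $j$ nearly equal parts and pair them up. A.a.s.\ each pair of parts spans an edge.

(b) List the $2m$ vertices greedily, alternating between the sides. At each step move to an unlisted neighbour of the current vertex if there is one, and otherwise to any unlisted vertex on the other side. When $j$ vertices on the other side are unlisted, the $j$ relevant pairs have not yet been examined, so the step follows a non-edge with probability $(1-\theta)^j$. Each $j$ occurs at most twice, so the expected number of such steps is at most $2/\theta=o(m)$. The other steps form a linear forest, and Markov's inequality finishes the proof.
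\end{proof}

\section{Conclusion}

Under (A1)--(A4), a Hamilton cycle in $\G(\bfn,p,q)$ has two asymptotic obstructions. One is a vertex of degree less than two. The other is a failure of the count in Claim~\ref{cl:balance}, and it matters only in the regime of Theorem~\ref{thm:boundary}. We have not treated an arbitrary $k\times k$ matrix of edge probabilities, a problem raised in \cite{AFG,Fbib}. Lemma~\ref{lem:boost} holds for every graph satisfying \eqref{eq:closed}, so it may be of use there.

\end{document}
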